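\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\fR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Avoiding 1:1 resonance:\\ there is no strongest Beck column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider Beck's column, an elastic rod clamped at one end and compressed by a follower force at the other. It starts to flutter when two frequencies meet in 1:1 resonance. A problem going back to the 1970s asks for the shape, of given length and volume, with the largest critical load. Numerical optimization has raised the value $20.05$ of the uniform column by a factor of less than ten. We prove that the supremum is infinite. For every $P$ there is a column of unit length and volume, with positive, analytic and monotone cross-sectional area, whose eigenvalues are all positive and simple for every load in $[0,P]$. The shapes belong to an explicit family of exponential horns. First we reduce stability to the non-vanishing of a pair of functions on the real axis. For the horn the Laplace transform gives a three-term recurrence, which yields this condition uniformly in the load. Finally we remove the sharp tip of the horn. By homogenization the critical load is unbounded whenever the stiffness is proportional to a power $\gamma\in(0,2]$ of the area.
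\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Setting}
Let $a$ be a smooth positive function on $[0,1]$, the cross-sectional area of a column. The column is clamped at $x=0$. At $x=1$ it is compressed by a force $p\ge0$ that stays tangent to its axis. Small vibrations $w(x)e^{i\omega t}$ satisfy
\begin{equation}\label{eq:beck}
(a^\gamma w'')''+pw''=\lambda aw,\qquad w(0)=w'(0)=0,\qquad w''(1)=w'''(1)=0,
\end{equation}
with $\lambda=\omega^2$, see \cite{beck,bol}. The classical case is $\gamma=2$, a solid column with geometrically similar sections. The case $\gamma=1$ describes thin-walled columns, and rectangular sections of fixed height and varying width.

We call the column \emph{stable at load $p$} if all eigenvalues of \eqref{eq:beck} are positive and algebraically simple. Its \emph{critical load} is
\begin{equation*}
p_\gamma(a)=\sup\{P\;|\;\text{the column is stable at every load in }[0,P]\}.
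\end{equation*}
Allowing semi-simple multiple eigenvalues could only increase this number, so our results hold for that convention too.

The system is reversible but not conservative, and $\lambda=0$ is never an eigenvalue. Stability is lost when two positive eigenvalues collide and leave the real axis. At the collision the equation of motion has a double pair of imaginary eigenvalues, a 1:1 resonance. The local geometry of the stability domain near the semi-simple 1:1 resonance is the subject of Hoveijn and Kirillov \cite{hk}, who list optimal structures among their motivations. Our question is a global one: how long can all these resonances be postponed by a choice of the shape?

\subsection{Motivation and main questions}
For a force of fixed direction, maximizing the critical load under the constraint $\int_0^1a\,dx=1$ is Lagrange's problem of the strongest column. The optimal solid cantilever is stronger than the uniform one by a factor $4/3$, see \cite{tk} and also \cite{co}.

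The same problem for a follower force has been studied at least since \cite{ot,cla,hw}. There is no Rayleigh quotient, and singularities of the stability boundary make the problem non-convex and non-smooth. Some reported values are collected in table \ref{tab:loads}. Kirillov and Overton \cite{ko} review this long-standing problem and point out that none of the known designs has been proved optimal, even locally.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|l|l|}\hline
design & critical load & reference\\\hline
uniform & 20.05 & Beck \cite{beck}\\
numerically optimized & 139.30 & Langthjem and Sugiyama \cite{ls}\\
numerically optimized & 143.59 and 188.1 & Ringertz \cite{rin}\\
numerically optimized & 148.62 & Temis and Fedorov \cite{tf}\\\hline
\end{tabular}
\end{center}
\caption{\textit{Critical loads at unit length and volume, as quoted in \cite{ko} and \cite{kir}.}\label{tab:loads}}
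\end{table}

The closest analytical results concern discrete models. The flutter load of Ziegler's double pendulum tends to infinity when its end mass tends to zero \cite{kir}. For a massless uniform column carrying $n$ point masses, a formula for the optimal load is conjectured in \cite{ko}. In both models mass can be removed without loss of stiffness. In \eqref{eq:beck} the two are tied together, and this is the difficulty. We ask the following.
\begin{enumerate}\itemsep 0pt
\item Is $p_\gamma(a)$ bounded on columns of unit volume, and is there a strongest column?
\item How can one exclude all of the infinitely many possible resonances, far from $p=0$?
\end{enumerate}

\subsection{Organization}
The results are stated in section \ref{sec:res}. Section \ref{sec:meth} contains three general tools: a stability criterion, its persistence under weak limits, and an invariant cone. In section \ref{sec:horn} we estimate solutions on an exponential horn. These estimates are combined in section \ref{sec:stab}, where we prove the theorems.

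\section{Statement of results}\label{sec:res}

\begin{theorem}\label{thm:main}
Let $0<\gamma\le2$. For every $P>0$ there is a smooth function $a>0$ on $[0,1]$ with $\int_0^1a\,dx=1$, such that all eigenvalues of \eqref{eq:beck} are positive and algebraically simple for every $p\in[0,P]$. Thus $\sup p_\gamma(a)=\infty$ over columns of unit length and volume, and there is no strongest Beck column.
\end{theorem}

In the classical case the shapes can be written down. For integers $j\ge2$ put
\begin{equation}\label{eq:Aj}
A_j(y)=e^y(1-e^{-y})^{1-1/j},\qquad \varepsilon_j=e^{-j^2}.
\end{equation}
We also put $A_\infty(y)=e^y-1$ and $\varepsilon_\infty=0$, and call this limiting profile the \emph{horn}.

\begin{theorem}\label{thm:horn}
Let $a_{T,j}(x)$ be the constant multiple of $A_j(T-(T-\varepsilon_j)x)$ with integral one over $[0,1]$. There are constants $c>0$ and $T_0$ such that for every $T\ge T_0$ and all integers $j\ge j_0(T)$,
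\begin{equation*}
p_2(a_{T,j})\ge c\,T^4.
\end{equation*}
\end{theorem}

The answer to the second question is proposition \ref{pro:crit}. For a column tapering towards the loaded end it reads as follows. The column is stable on $[0,P]$ provided that, for each real $\lambda\ge0$ and each $p\in[0,P]$, the solutions satisfying the adjoint boundary conditions at the loaded end do not all vanish at the clamp.

\begin{remark}
By proposition \ref{pro:weak}, every smooth shape uniformly close enough to the one we construct is also stable on $[0,P]$. If an external damping term $d\,a\,w_t$ with $d>0$ is added, the exponents solve $s^2+ds+\lambda=0$, so they all lie in the open left half plane.
\end{remark}

\begin{remark}
The proof does not give $j_0(T)$ explicitly, and the loaded ends are extremely thin. We do not propose these columns as practical designs. The conclusion is that the classical optimization problem needs further constraints in order to have a solution. We do not treat a prescribed lower bound on $a$, internal damping, or exponents $\gamma>2$.
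\end{remark}

\section{Methods}\label{sec:meth}

\subsection{Reduction to the real axis}
From now on the column occupies $\varepsilon\le y\le T$, with the load at $y=\varepsilon$ and the clamp at $y=T$. Its stiffness $1/b$ and mass density $m$ are smooth and positive. We write the equation $(u''/b)''+pu''=\lambda mu$ as
\begin{equation}\label{eq:sys}
u''=b\,(U-pu),\qquad U''=\lambda mu.
\end{equation}
The bending moment is $M=u''/b=U-pu$. Beck's boundary conditions are $M=M'=0$ at $\varepsilon$ and $u=u'=0$ at $T$. The symplectic form
\begin{equation*}
[u_1,u_2]=u_1U_2'-u_1'U_2+U_1u_2'-U_1'u_2-p(u_1u_2'-u_1'u_2)
\end{equation*}
is constant along solutions.

An \emph{adjoint solution} is a solution of \eqref{eq:sys} with $U(\varepsilon)=U'(\varepsilon)=0$. Nothing is imposed at $T$. These are the end conditions of Reut's column, well known to be adjoint to Beck's \cite{nh}. Let $u_1,u_2$ be the adjoint solutions with $(u,u')(\varepsilon)=(1,0)$ and $(0,1)$, and put
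\begin{equation*}
D(\lambda,p)=(u_1u_2'-u_1'u_2)(T),\qquad E(\lambda,p)=(u_1M_2-M_1u_2)(T).
\end{equation*}
The planes $\{U=U'=0\}$ and $\{M=M'=0\}$ are symplectic complements, and the plane $\{u=u'=0\}$ is its own complement. So the first plane meets the third non-trivially if and only if the second does. Hence $\lambda$ is an eigenvalue if and only if $D(\lambda,p)=0$.

\begin{definition}
The pair $(b,m)$ is \emph{$P$-regular} if $D$ and $E$ have no common zero with $\lambda\ge0$ and $0\le p\le P$.
\end{definition}

Choose a basis of adjoint solutions whose first element vanishes at $T$. It shows that $(D,E)\ne(0,0)$ if and only if both of the following hold.
\begin{enumerate}\itemsep 0pt
\item[(R1)] Some adjoint solution has $u(T)\ne0$.
\item[(R2)] No non-zero adjoint solution has $u(T)=u'(T)=U(T)=0$.
\end{enumerate}

\begin{proposition}\label{pro:crit}
A $P$-regular column is stable at every load in $[0,P]$. If the stiffness $1/b$ is non-decreasing, then {\rm(R2)} holds for all $\lambda,p\ge0$.
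\end{proposition}

\begin{proof}
We count the eigenvalues in a large disc and then find equally many on the positive axis.

\textbf{Eigenvalues in a disc.} In $L^2(m\,dy)$ the operator of the problem is $L_0+pB$, where $Bu=u''/m$. The operator $L_0$ is positive and self-adjoint with compact resolvent, and $\|Bu\|\le C\|L_0^{1/2}u\|$. Let $\omega_n^2$ be its eigenvalues. Comparison with a uniform cantilever gives $\omega_n\ge cn^2$, so the gaps $\omega_{N+1}-\omega_N$ are unbounded. If $r$ is the midpoint of such a gap and $|\lambda|=r^2$, then
\begin{equation*}
\|B(L_0-\lambda)^{-1}\|\le C\sup_n\frac{\omega_n}{|\omega_n^2-r^2|}\le\frac{2C}{\omega_{N+1}-\omega_N}.
\end{equation*}
For arbitrarily large $N$ this is less than $1/P$. Then the circle $|\lambda|=r^2$ is free of spectrum for all $p\in[0,P]$. By continuity of the Riesz projection it encloses exactly $N$ eigenvalues, counted with algebraic multiplicity.

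\textbf{The unloaded column.} For $p=0$ the eigenfunctions are adjoint solutions, so by (R1) the eigenvalues are simple. At an eigenvalue choose a basis $u,v$ of adjoint solutions with $u$ the eigenfunction. We take their initial data independent of $\lambda$ and of determinant one. We have $[u,v]=0$ and $[u,\partial_\lambda u]'=mu^2$. At $T$ this gives
\begin{equation*}
Uv'=U'v,\qquad U\,\partial_\lambda u'-U'\,\partial_\lambda u=\int_\varepsilon^Tmu^2dy.
\end{equation*}
Also $E=-Uv$ and $\partial_\lambda D=v'\partial_\lambda u-v\,\partial_\lambda u'$. Therefore
\begin{equation}\label{eq:cross}
E\,\partial_\lambda D=v(T)^2\int_\varepsilon^Tmu^2dy>0.
\end{equation}

\textbf{Eigenvalues on the positive axis.} By regularity, $E+iD$ has a continuous argument $\Theta$ on $[0,r^2]\times[0,P]$. We have $D(0,p)=1$ and $D(r^2,p)\ne0$. So the number of multiples of $\pi$ between $\Theta(0,p)$ and $\Theta(r^2,p)$ does not depend on $p$. By \eqref{eq:cross} it equals $N$ at $p=0$. Thus $D(\cdot,p)$ has at least $N$ distinct zeros in $(0,r^2)$. These exhaust the eigenvalues in the disc, which are therefore positive and simple.

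\textbf{Monotone stiffness.} Let a dot denote $-d/dy$. Consider the solution with $u=\dot u=U=0$ and $\dot U=1$ at $T$. Just to the left of $T$ we have $u>0$, and $\dot U\ge1$ as long as this persists. The function $H=\dot u^2/b+pu^2-2Uu$ vanishes at $T$, and while $u>0$,
\begin{equation*}
\dot H=-(1/b)'\,\dot u^2-2\dot Uu<0.
\end{equation*}
At a first zero of $u$ we would have $H\ge0$, so there is no such zero. Hence $\dot U(\varepsilon)\ge1$, and the solution is not adjoint.
\end{proof}

\subsection{Weak limits}

\begin{proposition}\label{pro:weak}
Let $(b,m)$ be $P$-regular. Let $b_n,m_n$ be smooth, bounded between fixed positive constants, and weakly$^*$ convergent to $b,m$ in $L^\infty(\varepsilon,T)$. Then $(b_n,m_n)$ is $P$-regular for large $n$.
\end{proposition}

\begin{proof}
For large $\lambda$ divide $[\varepsilon,T]$ into intervals of equal length $h$, with $1\le\lambda h^4\le16$. In the variable $y/h$, the vector $z=(u,hu',h^2U,h^3U')$ has derivative
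\begin{equation*}
(z_2,\;b_nz_3-ph^2b_nz_1,\;z_4,\;\lambda h^4m_nz_1).
\end{equation*}
Without the term containing $ph^2$ this is a cyclic system with positive coefficients. By the Picard series, all entries of its transfer matrix over one interval exceed a positive constant independent of $n$ and $\lambda$. The omitted term changes them by $O(Ph^2)$. So there is $\lambda_0$, independent of $n$, such that for $\lambda\ge\lambda_0$ the transfer matrix from $\varepsilon$ to $T$ has positive entries. This gives (R1). The same argument in the variable $-y$ gives (R2).

On $[0,\lambda_0]\times[0,P]$ the transfer matrices converge uniformly to those of $(b,m)$. This follows from the Arzel\`a--Ascoli theorem and the integral form of \eqref{eq:sys}. Hence $(D,E)\neq(0,0)$ on this compact set for large $n$.
\end{proof}

\subsection{An invariant cone}
We now specialize to solid columns with smooth non-decreasing area $A>0$,
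\begin{equation}\label{eq:A}
u''=A^{-2}(U-pu),\qquad U''=\lambda Au,
\end{equation}
and write $\kappa=A'/A$. If $y$ is measured in units of $h$ and $A$ in units of $R$, the system keeps its form, with
\begin{equation}\label{eq:scale}
\tilde A=A/R,\qquad \tilde U=h^2U/R^2,\qquad \tilde p=h^2p/R^2,\qquad\tilde\lambda=h^4\lambda/R.
\end{equation}

As in the WKB method, we diagonalize with frozen coefficients. For $\lambda>0$ define positive functions $\alpha,\beta,q,k$ by
\begin{equation*}
\beta-\alpha=p,\qquad\alpha\beta=\lambda A^3,\qquad q=\sqrt\alpha/A,\qquad k=\sqrt\beta/A,
\end{equation*}
and coordinates $Z=(f,f_1,g,g_1)$ by
\begin{equation*}
f=U+\alpha u,\qquad f_1=(U'+\alpha u')/q,\qquad g=\beta u-U,\qquad g_1=(\beta u'-U')/k.
\end{equation*}
The inverse transformation is
\begin{equation}\label{eq:inv}
(\alpha+\beta)\,(u,u',U,U')=(f+g,\;qf_1+kg_1,\;\beta f-\alpha g,\;\beta qf_1-\alpha kg_1).
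\end{equation}
Put $\xi=f+f_1$ and $\zeta=(f-f_1,g,g_1)$. Let $\K$ be the open cone $|\xi|>10|\zeta|$. It is unaffected by the scaling \eqref{eq:scale}.

\begin{lemma}\label{lem:cone}
There are absolute constants $K,C$ such that real solutions have the following properties.
\begin{enumerate}\itemsep 0pt
\item[a)] On an interval where $q\ge K\kappa$, a solution in $\K$ stays in $\K$ as $y$ increases.
\item[b)] Suppose $q\le K\kappa$ on $[y_1,y_*)$ and $q\ge K\kappa$ on $[y_*,y_2]$. A solution that is not in $\K$ at $y_2$ satisfies $|Z(y_2)|\le C\,(A(y_2)/A(y_1))^C\,|Z(y_1)|$.
\item[c)] In $\K$ we have $u\ne0$. If moreover $\alpha\ge4p$, then $u,U,U'$ have the same sign and $u'/u\ge q/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiation gives
\begin{align*}
f'&=qf_1+\alpha'u,& f_1'&=qf+\alpha'u'/q-(q'/q)f_1,\\
g'&=kg_1+\alpha'u,& g_1'&=-kg+\alpha'u'/k-(k'/k)g_1,
\end{align*}
where $\alpha'=\beta'=3\kappa\alpha\beta/(\alpha+\beta)$. By \eqref{eq:inv} and $\alpha/\beta=q^2/k^2\le1$, every term other than the first in each right hand side is $O(\kappa|Z|)$. Hence
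\begin{equation*}
|\xi'-q\xi|\le C\kappa|Z|,\qquad |\zeta|'\le C\kappa|Z|.
\end{equation*}
If $K$ is large and $q\ge K\kappa$, then $(|\xi|-10|\zeta|)'>0$ at non-zero boundary points of $\K$. This proves a).

In b), the solution lies outside $\K$ on all of $[y_*,y_2]$, by a). So $W=\max(|\xi|,10|\zeta|)$ equals $10|\zeta|$ there, while $q\le K\kappa$ on the rest of the interval. In both parts $W'\le C\kappa W$ almost everywhere, and we integrate.

For c) take $\xi>0$. Then $f,f_1\in(0.45\xi,0.55\xi)$ and $|g|,|g_1|<0.1\xi$. The claims follow from \eqref{eq:inv}, because $\beta q\ge\alpha k$, and $k\le1.12q$ when $\alpha\ge4p$.
\end{proof}

\section{Solutions on the horn}\label{sec:horn}

\subsection{The sharp tip}
The horn has zero area at $y=0$. When $\varepsilon=0$ we call a solution of \eqref{eq:A} \emph{adjoint} if $u$ is bounded near $0$ and $U,U'\to0$ as $y\to0$. Sharp tips serve only as limits, and we need no spectral theory for them.

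\begin{lemma}\label{lem:tip}
Consider non-decreasing profiles on $(0,\infty)$ with $A(y)\ge y/2$ on $(0,1]$. For $\varepsilon=0$ and $\lambda,p\ge0$ the adjoint solutions form a plane. Suppose that such profiles converge locally uniformly, their end points $\varepsilon\ge0$ tend to $0$, and the parameters $(\lambda,p)$ converge. Then every adjoint solution of the limit is a locally uniform limit of adjoint solutions, in all four components $(u,u',U,U')$.
\end{lemma}

\begin{proof}
For a solution of $\phi''+pA^{-2}\phi=0$, the quantity $A^2\phi'^2+p\phi^2$ is non-decreasing. So to the left of a critical point, $|\phi|$ is at most its value at that point. Let $\Phi(\cdot,s)$ be the solution with $\phi(s)=0$ and $\phi'(s)=-1$. Going left from $s$, it is concave until its first critical point. Therefore $|\Phi(y,s)|\le s$ for $0<y\le s$.

Fix $y_0\le1$ with $\lambda y_0^3\le1$, and let $0\le\varepsilon<y_0$. An adjoint solution with prescribed $(u,u')(y_0)$ is the same as a bounded solution on $(\varepsilon,y_0]$ of
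\begin{equation*}
u(y)=\phi(y)+\int_y^{y_0}\Phi(y,s)\frac{U(s)}{A(s)^2}\,ds,\qquad U(s)=\lambda\int_\varepsilon^s(s-t)A(t)u(t)\,dt.
\end{equation*}
Here $\phi$ has the same data at $y_0$, so $|\phi|\le|u(y_0)|+|u'(y_0)|$. In the supremum norm the integral operator has norm at most $\frac\lambda2\int_0^{y_0}s^3A^{-1}ds\le\frac13$. This gives existence and uniqueness. It also gives uniform bounds $|u|\le C$ and $|U|+|U'|\le Cy$.

Along a convergent sequence of problems, with $y_0$ and $(u,u')(y_0)$ fixed, the Cauchy data at $y_0$ are therefore bounded. Every limit solution inherits the bounds, so it is the unique adjoint solution with these values of $(u,u')(y_0)$.
\end{proof}

\subsection{High frequencies}
The next result covers both the horn and the truncated profiles \eqref{eq:Aj}. The exponent $1-1/j$ makes the load negligible, on the local scale, at the place where the tip is cut off.

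\begin{proposition}\label{pro:high}
Fix $P,T\ge1$. Consider a sequence of triples $(j,\lambda,p)$ with $j\to\infty$, $\lambda\to\infty$ and $p\in[0,P]$, where $j=\infty$ is allowed. Then eventually the profile $A_j$ with end point $\varepsilon_j$ has an adjoint solution lying in $\K$ at $y=T$.
\end{proposition}

\begin{proof}
It suffices to prove the claim along a subsequence of any given sequence. The profile $A=A_j$ satisfies
\begin{equation*}
y\le A\le e^y,\qquad \kappa\le1+1/y,\qquad A\ge y^{1-1/j}.
\end{equation*}
Moreover $A(ry)/A(y)\to r$ locally uniformly in $r>0$ as $y\to0$ and $j\to\infty$. For $r\le1$ this quotient is at least $e^{-y}r$, by concavity of $1-e^{-y}$.

\textbf{Rescaling.} The function $\Omega(y)=\lambda y^4/A(y)$ is increasing on $(0,1]$. Define $\ell\to0$ by $\Omega(\ell)=1$. Put $y_0=\max(\ell,\varepsilon_j)$ and $h=(A(y_0)/\lambda)^{1/4}\le y_0$. Apply \eqref{eq:scale} with $y=y_0+h(s-1)$ and $R=A(y_0)$. Then $\tilde\lambda=1$ and $\tilde p\le Py_0^{2/j}\le P$. The end point is $s=\min(1,\varepsilon_j/\ell)$. Along a subsequence one of two cases occurs. In each we find an adjoint solution of the limit problem that is not polynomially bounded as $s\to\infty$.

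\textbf{First case: $\varepsilon_j/\ell\to0$.} The limit has $\tilde A=s$, end point $0$ and some load $\tilde p\in[0,P]$. Choose $\theta$ with $\theta(1-\theta)=\tilde p$ and $\Re\theta\ge\frac12$, and put $Q_n=(\theta+3n)(\theta+3n-1)$. Then
\begin{equation*}
u=s^\theta\sum_{n\ge0}c_ns^{3n},\qquad c_0=1,\qquad Q_n(Q_n+\tilde p)\,c_n=c_{n-1},
\end{equation*}
is a complex adjoint solution. The function $\sum c_nz^n$ is entire of order $1/4$. By the Phragm\'en--Lindel\"of principle, an entire function of order less than $1/2$ that is polynomially bounded on a ray is a polynomial. So $\Re u$ or $\Im u$ has the required growth.

\textbf{Second case: $\varepsilon_j/\ell$ is bounded away from $0$.} Now $y_0\le Ce^{-j^2}$, so $\tilde p\to0$. The limit has $\tilde A=1+c(s-1)$ with $0\le c\le1$, and an end point $s_0\in(0,1]$ where $\tilde A>0$. Its equations are $u''=\tilde U/\tilde A^2$ and $\tilde U''=\tilde Au$. The adjoint solution with $(u,u')(s_0)=(1,0)$ satisfies $u\ge1$. Four integrations turn a lower bound of order $s^n$ into one of order $s^{n+3}$. So $u$ grows faster than every power.

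\textbf{Conclusion.} In both limits $q\ge K\kappa$ for large $s$. By lemma \ref{lem:cone} a) and b), the solution just found lies in $\K$ for all large $s$. Fix such a value $s_1$. We use lemma \ref{lem:tip} in the first case and ordinary continuous dependence in the second. They show that eventually an adjoint solution for $A_j$ lies in $\K$ at $y_*=y_0+h(s_1-1)$.

It remains to check that $q\ge K\kappa$ on $[y_*,T]$. From $\beta\le p+\sqrt{\lambda A^3}$ and $A\ge y$ we obtain
\begin{equation*}
(yq)^2\ge\tfrac12\min(\Omega/P,\sqrt\Omega),\qquad\text{whereas}\qquad y\kappa\le1+T.
\end{equation*}
On $[y_*,1]$ we eventually have $\Omega\ge\Omega(y_*)=(y_*/h)^4/\tilde A(s_1)\ge s_1^3/2$. On $[1,T]$ we have $\Omega\ge\lambda e^{-T}\to\infty$. So it is enough to choose $s_1$ large in terms of $P$ and $T$.
\end{proof}

\subsection{The wide end}
For the rest of section \ref{sec:horn} and in section \ref{sec:nonv} we take $A=e^y-1$ on $(0,\infty)$, so that $\kappa=1+1/A\geq1$. The letters $c,C$ denote positive absolute constants. We put
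\begin{equation*}
R=\max(1,\sqrt p),\qquad\Lambda=1+\lambda/R,\qquad \|u\|_y=\big(|u|+|u'|+R^{-2}|U|+R^{-2}|U'|\big)(y),
\end{equation*}
and define $T_1$ by $A(T_1)=10^8R$. A tilde refers to \eqref{eq:scale} with this $R$ and $h=1$. Thus $\tilde p\le1$ and $\tilde\lambda=\Lambda-1$.

\begin{lemma}\label{lem:wide}
Let $\lambda,p\ge0$.
\begin{enumerate}\itemsep 0pt
\item[a)] For every solution the limit $u'(\infty)$ exists, and for $y\ge T_1$,
\begin{equation*}
|u'(\infty)|+|u(y)-u'(\infty)(y-T_1)|\le C\Lambda^{1/2}\exp(0.08\,\Lambda^{1/4})\,\|u\|_{T_1}.
\end{equation*}
\item[b)] If $u,U,U'>0$ and $u'\ge u$ at a point where $A^2>p$, then $u>0$ to the right of that point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\ge T_1$ put $\chi=(\Lambda/\tilde A)^{1/4}$ and
\begin{equation*}
S=|u|+\frac{|u'|}{\chi}+\frac{|\tilde U|}{\tilde A^2\chi^2}+\frac{|\tilde U'|}{\tilde A^2\chi^3}.
\end{equation*}
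Since $\tilde p\tilde A^{-2}\le\chi^2$, the equations give $S'\le(2\chi+\kappa/4)S$ and $|u''|\le\chi^2S$. Furthermore $\tilde A\ge10^8e^{y-T_1}$, so $\int_{T_1}^\infty\chi\,dy\le0.04\,\Lambda^{1/4}$. Consequently
\begin{equation}\label{eq:upp}
|u''(y)|\le C\Lambda^{1/2}\exp(0.08\,\Lambda^{1/4})\,e^{-(y-T_1)/4}\,\|u\|_{T_1},
\end{equation}
and a) follows by integration.

For b) compare $z=u'/u$ with $z_0=p/A^2<1$. Initially $z>z_0$. While this holds, $u$ is non-decreasing and $U>0$. Hence $z'>-z^2-z_0$, whereas $z_0'\le-2z_0$. At a first point with $z=z_0$ we would have $(z-z_0)'>z_0(1-z_0)\ge0$, which is impossible.
\end{proof}

\subsection{A normalized adjoint solution}
For $p\ge1$ put $\nu=\sqrt{p-1/4}$ and $\theta=\frac12+i\nu$. Define $y_1<T_1$ by $A(y_1)=\sqrt p/(4\Lambda)$.

\begin{lemma}\label{lem:norm}
For $p\ge1$ and $\lambda\ge0$ there is a complex adjoint solution $u_*$ with $u_*=y^\theta(1+O(y))$ as $y\to0$, where $\lambda,p$ are fixed. Uniformly in $\lambda$ and $p$ it satisfies $\|u_*\|_{y_1}\le Cp^{1/4}\Lambda^{1/2}$.
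\end{lemma}

\begin{proof}
For $p>0$, system \eqref{eq:A} is equivalent to $M''+pA^{-2}M=U''=\lambda Au$ with $pu=U-M$. Make the Liouville transformation $t=\log(1-e^{-y})$, $u=\sqrt A\,v$, $M=-p\sqrt A\,\mu$. Since $dt=dy/A$ and $A^{3/2}(\sqrt A)''=(A^2-1)/4$, we get
\begin{equation*}
\frac{d^2\mu}{dt^2}+\nu^2\mu=-\frac{A^2}4\mu-\frac\lambda pA^3v.
\end{equation*}
We therefore solve
\begin{align*}
\mu(y)&=e^{i\nu t(y)}-\frac1\nu\int_0^y\sin\big(\nu(t(y)-t(s))\big)\Big(\frac A4\mu+\frac\lambda pA^2v\Big)(s)\,ds,\\
v(y)&=\mu(y)+\frac{\lambda}{p\sqrt{A(y)}}\int_0^y(y-s)A(s)^{3/2}v(s)\,ds
\end{align*}
in bounded functions on $(0,y_1]$. There $\lambda A/p\le\frac14$ and $A/\nu\le\frac13$. Also $\int_0^yA^r\le A(y)^r/r$ for $r>0$, because $A'\ge A$.

The integral operator in the second equation has norm at most $\frac19$. So it determines $v$ from $\mu$, with $\sup|v|\le\frac98\sup|\mu|$. The operator in the first equation then has norm at most $\frac13(\frac14+\frac9{64})<\frac12$. We obtain a solution with $|\mu|\le2$, $|v|\le3$ and $|d\mu/dt|\le2\nu$. The equations also give $v=e^{i\nu t}+O(y)$.

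At $y_1$ we find $|u|\le3\sqrt A$ and $|U|+|U'|\le C\lambda A^{3/2}\le Cp\sqrt A$. Finally $|u'|\le|U'|/p+|(\sqrt A\mu)'|\le C\sqrt{p/A}$. These bounds give the claim.
\end{proof}

\subsection{The three-term recurrence}
For an adjoint solution define
\begin{equation*}
G_0=u'(\infty),\qquad G_n=n^2\int_0^\infty u(y)e^{-ny}dy\quad(n\ge1).
\end{equation*}
The following identity is the reason for choosing the horn.

\begin{lemma}\label{lem:rec}
For $\lambda,p\ge0$ and $n\ge1$,
\begin{equation}\label{eq:rec}
G_{n-1}=2s_nG_n-e_{n+1}G_{n+1},\qquad s_n=1+\frac{\lambda}{2n^2(n+1)^2},\qquad e_n=1+\frac p{n^2}+\frac\lambda{n^4}.
\end{equation}
Moreover, some adjoint solution has $u'(\infty)\ne0$.
\end{lemma}

\begin{proof}
At infinity $u=O(y)$ by lemma \ref{lem:wide}, and so $U,U'=O(ye^y)$. At zero $u=O(1)$, and so $u'=O(1/y)$. Let $n\ge2$. Multiply $A^2u''+pu=U$ by $e^{-ny}$, use $A^2=e^{2y}-2e^y+1$, and integrate by parts. The only boundary term is $u'(\infty)$, which occurs for $n=2$. Using $U''=\lambda(e^y-1)u$ on the right, we get
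\begin{equation*}
G_{n-2}-2G_{n-1}+G_n+\frac p{n^2}G_n=\frac\lambda{n^2}\Big(\frac{G_{n-1}}{(n-1)^2}-\frac{G_n}{n^2}\Big).
\end{equation*}
This is \eqref{eq:rec}. If $G_0=G_1=0$ then all $G_n$ vanish, and $u=0$ by the Weierstrass theorem in the variable $e^{-y}$. So $u\mapsto(G_0,G_1)$ maps the plane of adjoint solutions onto $\fR^2$.
\end{proof}

We come to the main estimate. Its power of $p$ matches lemma \ref{lem:norm}, and its exponent $1/12$ exceeds the exponent $0.08$ of lemma \ref{lem:wide}.

\begin{proposition}\label{pro:low}
For $p\ge1$ and $\lambda\ge0$ we have $|u_*'(\infty)|\ge c\,p^{1/4}\Lambda^{-C}\exp(\Lambda^{1/4}/12)$.
\end{proposition}

\begin{proof}
We let the recurrence act on the hyperbolic upper half plane, a device familiar from discrete Schr\"odinger operators, see \cite{fhs}. Define $X_0=0$, $X_1=1$ and $X_{n+1}=2s_nX_n-e_nX_{n-1}$. By \eqref{eq:rec} and induction,
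\begin{equation}\label{eq:cas}
G_0=X_nG_{n-1}-e_nX_{n-1}G_n\qquad(n\ge1).
\end{equation}
For $\Im r>0$ put
\begin{equation*}
\E_n(r)=\frac{|X_n-rX_{n-1}|^2}{e_1\cdots e_{n-1}\,\Im r},\qquad F_n(r)=2s_n-\frac{e_n}r.
\end{equation*}
Substitution gives $\E_{n+1}(F_n(r))=\E_n(r)$. Moreover $1/\E_n(r)$ is the imaginary part of a real M\"obius transform of $r$. So $\log\E_n$ is $1$-Lipschitz for the hyperbolic distance, and
\begin{equation}\label{eq:lip}
|\log\E_{n+1}(r')-\log\E_n(r)|\le\dist(r',F_n(r)).
\end{equation}

\textbf{The turning point.} Put $\tau_n=\lambda/(2n(n+1)^2)$, $p_n=p+(4+2/n)\tau_n$ and $\sigma_n=\tau_n^2/p_n$. Then
\begin{equation*}
s_n=1+\tau_n/n,\qquad e_n-s_n^2=p_n(1-\sigma_n)/n^2.
\end{equation*}
The sequences $s_n$, $n\tau_n$, $p_n$ and $n\sigma_n$ are non-increasing. For the last one and $\lambda>0$, note that both terms of $1/(n\sigma_n)=p/(n\tau_n^2)+(4+2/n)/(n\tau_n)$ increase.

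Let $N$ be the first index with $\sigma_N<1$. From $\sigma_n\le\Lambda^2/(4n^6)$ we get $N\le\Lambda^{1/3}+1$. From $\tau_N^2<p+6\tau_N$ we get $\tau_N\le7\sqrt p$. Hence for $n>N$,
\begin{equation}\label{eq:after}
\tau_n\le7\sqrt p\,N/n,\qquad p\le p_n\le43p,\qquad\sigma_n\le N/n.
\end{equation}
For these $n$ let $r_n=s_n+ih_n$ with $h_n=\sqrt{e_n-s_n^2}$. This is a fixed point of $F_n$.

\textbf{Growth up to $N$.} For $n<N$ we have $e_n\le s_n^2$, and induction gives $X_{n+1}\ge s_nX_n>0$. Therefore
\begin{equation*}
\E_{N+1}(r_{N+1})\ge\frac{h_{N+1}X_N^2}{e_1\cdots e_N}\ge\frac{h_{N+1}}{e_N}\prod_{n<N}\frac{s_n^2}{e_n}.
\end{equation*}
Every factor of the product is at least $1$. Suppose $n\le(\Lambda-1)^{1/4}/4$. Then $x=\lambda/n^4\ge256\sqrt p$, and $s_n^2\ge x^2/64\ge2(2p+x)\ge2e_n$. So $n<N$ and the corresponding factor is at least $2$. Since $h_{N+1}\ge\sqrt p\,(N+1)^{-3/2}$ and $e_N\le2p\Lambda$, we conclude that
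\begin{equation}\label{eq:gain}
\E_{N+1}(r_{N+1})\ge c\,p^{-1/2}\Lambda^{-C}\,2^{\Lambda^{1/4}/4}.
\end{equation}

\textbf{Intermediate indices.} Let $N_1=N+\lceil C_1\Lambda\rceil$, where $C_1\geq 1$ is an absolute constant chosen below. We have
\begin{equation*}
\dist(r_n,r_{n+1})\le\frac{s_n-s_{n+1}}{h_n}+\Big|\log\frac{h_{n+1}}{h_n}\Big|.
\end{equation*}
Since $s_n-s_{n+1}\le4\tau_n/n^2$, the first term is at most $28Nn^{-2}(1-N/n)^{-1/2}$ by \eqref{eq:after}. Its sum over $n>N$ is at most $56$, by comparison with the integral. For the second term, $h_n$ is the product of the monotone sequences $1/n$, $\sqrt{p_n}$ and $\sqrt{1-\sigma_n}$. So its sum over $N<n<N_1$ is at most $\log(7N_1\sqrt{N+1})$. By \eqref{eq:lip}, the bound \eqref{eq:gain} holds for $\E_{N_1}(r_{N_1})$, with other constants.

\textbf{Large indices.} For $n\ge N_1$ we use instead the points $\rho_n=1+\theta/(n-\frac12)$. At $n=N_1$ the imaginary parts of $r_n$ and $\rho_n$ lie between $c(N+1)^{-1/2}\sqrt p/n$ and $C\sqrt p/n$. Their real parts differ by at most $8\sqrt p/n$. Hence $\dist(r_{N_1},\rho_{N_1})\le C\log(2\Lambda)$. Using $\theta(1-\theta)=p$ we compute
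\begin{equation*}
\rho_n\big(F_n(\rho_n)-\rho_{n+1}\big)=\frac p{n^2-\frac14}-\frac p{n^2}+\frac{\lambda\rho_n}{n^2(n+1)^2}-\frac\lambda{n^4}.
\end{equation*}
The right hand side has modulus at most $C(p/n^4+\lambda\sqrt p/n^5)\le Cp/n^4$, because $n\ge\Lambda$. Both $|\rho_n|$ and $\Im\rho_{n+1}$ are at least $c\sqrt p/n$. Thus
\begin{equation*}
|F_n(\rho_n)-\rho_{n+1}|\le Cn^{-2}\,\Im\rho_{n+1}.
\end{equation*}
Choose $C_1$ so that the factor $Cn^{-2}$ is at most $\frac12$ for $n\ge C_1$. Then the distances $\dist(\rho_{n+1},F_n(\rho_n))$ have a bounded sum. So \eqref{eq:gain} holds for $\E_n(\rho_n)$, again with other constants, for all $n\ge N_1$.

\textbf{The limit.} Fix $\lambda,p$ and regard $G_n$, formed with $u_*$, as a function of real $n\to\infty$. From $u_*=y^\theta(1+O(y))$ we get
\begin{equation*}
G_n=\Gamma(\theta+1)\,n^{\bar\theta}\,(1+O(1/n)),\qquad \partial_nG_n=\bar\theta\,\Gamma(\theta+1)\,n^{\bar\theta-1}(1+O(1/n)).
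\end{equation*}
The second formula comes from differentiating under the integral sign. So the complex conjugate $z_n$ of $e_nG_n/G_{n-1}$ equals $1+\theta/n+O(n^{-2})$, and $\dist(z_n,\rho_n)\to0$. By \eqref{eq:cas},
\begin{equation*}
|G_0|^2=|G_{n-1}|^2\,\Im z_n\cdot e_1\cdots e_{n-1}\cdot\E_n(z_n).
\end{equation*}
Here
\begin{equation*}
|G_{n-1}|^2\,\Im z_n\to\nu|\Gamma(\theta+1)|^2=\frac{\pi\nu p}{\cosh\pi\nu},\qquad\prod_{n\ge1}e_n\ge\frac{\sinh\pi\sqrt p}{\pi\sqrt p}.
\end{equation*}
The product of these two quantities is at least $cp$. Thus $|G_0|^2\ge c\,p^{1/2}\Lambda^{-C}2^{\Lambda^{1/4}/4}$. Since $\frac18\log2>\frac1{12}$, the proposition follows.
\end{proof}

\section{Stability at large loads}\label{sec:stab}

\subsection{The horn}\label{sec:nonv}

\begin{proposition}\label{pro:horn}
There is $c_0>0$ such that the horn, clamped at $T$, satisfies {\rm(R1)} whenever $\lambda,p\ge0$ and $1+p\le c_0e^{2T}$.
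\end{proposition}

\begin{proof}
Otherwise there is a sequence $(\lambda,p,T)$ with $e^{2T}/(1+p)\to\infty$, along which all adjoint solutions vanish at $T$. In particular $T-T_1\to\infty$. After passing to a subsequence there are four cases.

\textbf{Both $p$ and $\lambda$ converge.} By lemma \ref{lem:rec} the limit problem has an adjoint solution with $u'(\infty)=1$. Approximate it using lemma \ref{lem:tip}. Estimate \eqref{eq:upp} is uniform along the sequence, so the approximating solutions satisfy $u(T)/T\to1$. This is a contradiction.

\textbf{$p$ is bounded and $\lambda\to\infty$.} Fix $T_*\geq1$ with $A(T_*)^2>\sup p$. By proposition \ref{pro:high}, eventually an adjoint solution lies in $\K$ at $T_*$. At that point $\alpha$ and $q$ tend to infinity. By lemmas \ref{lem:cone} c) and \ref{lem:wide} b), this solution has no zero beyond $T_*$, a contradiction.

\textbf{$p\to\infty$ and $\Lambda$ is bounded.} On $[y_1,T_1]$ we have $1/(4\Lambda)\le\tilde A\le10^8$. So the length of this interval and the coefficients of the scaled system are bounded. Lemma \ref{lem:norm} gives $\|u_*\|_{T_1}=O(p^{1/4})$. As $u_*(T)=0$, lemma \ref{lem:wide} a) gives $|u_*'(\infty)|(T-T_1)=O(p^{1/4})$. This contradicts proposition \ref{pro:low}.

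\textbf{$p\to\infty$ and $\Lambda\to\infty$.} At $T_1$ we have $q\to\infty$, $\alpha/p\to\infty$ and $\kappa\le2$. By lemmas \ref{lem:cone} c) and \ref{lem:wide} b), eventually neither $\Re u_*$ nor $\Im u_*$ lies in $\K$ at $T_1$. The derivative
\begin{equation*}
\frac{d\log(q/\kappa)}{d\log A}=\frac32\,\frac{\alpha+p}{2\alpha+p}-\frac A{A+1}
\end{equation*}
decreases with $A$. So the set where $q\ge K\kappa$ is an interval, and it contains $T_1$. Hence lemma \ref{lem:cone} b) applies on $[y_1,T_1]$.

On this interval $A$ grows by the factor $4\cdot10^8\Lambda$. In the scaled system, $\alpha,\beta,q,k$ and their reciprocals are at most $C\Lambda^C$, so passing to the coordinates $Z$ and back costs a factor of the same form. With lemma \ref{lem:norm} we obtain $\|u_*\|_{T_1}\le Cp^{1/4}\Lambda^C$. Now proposition \ref{pro:low} and lemma \ref{lem:wide} a) give
\begin{equation*}
c\,p^{1/4}\Lambda^{-C}\exp(\Lambda^{1/4}/12)\le|u_*'(\infty)|\le Cp^{1/4}\Lambda^C\exp(0.08\,\Lambda^{1/4}).
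\end{equation*}
This is false for large $\Lambda$.
\end{proof}

\subsection{Columns of unit length and volume}
Consider a column with area $A$, stiffness $A^\gamma$, length $l$ and volume $V$. Scaling it to unit length and volume multiplies all eigenvalues by a positive constant and transforms the load by
\begin{equation}\label{eq:unit}
p\mapsto p\,l^{2+\gamma}V^{-\gamma}.
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:horn}]
Take $T\ge2$ so large that $P_T=\frac12c_0e^{2T}\ge1$. We claim that $(A_j^{-2},A_j)$ is $P_T$-regular on $[\varepsilon_j,T]$ for all large $j$. Condition (R2) holds because $A_j$ is increasing.

Suppose (R1) fails at some $\lambda_j\ge0$ and $p_j\in[0,P_T]$, for infinitely many $j$. By proposition \ref{pro:high} and lemma \ref{lem:cone} c), the $\lambda_j$ are bounded. Pass to a subsequence along which $(\lambda_j,p_j)$ converges. By lemma \ref{lem:tip}, (R1) fails for the horn at the limit. This contradicts proposition \ref{pro:horn} and proves the claim.

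By proposition \ref{pro:crit} these columns are stable at every load in $[0,P_T]$. They have $l\ge T/2$ and $V\le e^T$. So \eqref{eq:unit} gives $p_2(a_{T,j})\ge c_0T^4/32$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
For $\gamma=2$ let $T\to\infty$ in theorem \ref{thm:horn}. For $\gamma<2$ we use the standard observation that rapid oscillations of the area lower the effective stiffness without changing the mean mass.

Take $A=A_j$ as in the previous proof, and put
\begin{equation*}
\delta=\tfrac12e^{-(2-\gamma)T},\qquad b=(\delta A^2)^{-1},\qquad m=A.
\end{equation*}
Dividing the fourth order equation by $\delta$ shows that $(b,m)$ is $\delta P_T$-regular. Also $bm^\gamma\ge2$, because $A\le e^T$.

Let $I(\tau)$ be the mean of $e^{\tau\sin t}$ over a period. On $\tau>0$ the function $I(\tau)^\gamma I(\gamma\tau)$ has positive derivative and range $(1,\infty)$. So there is a smooth function $\tau(y)>0$ with $I(\tau)^\gamma I(\gamma\tau)=bm^\gamma$. The areas
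\begin{equation*}
B_n(y)=\frac{m(y)}{I(\tau(y))}\,e^{\tau(y)\sin ny}
\end{equation*}
are smooth and bounded between positive constants. They satisfy $B_n\to m$ and $B_n^{-\gamma}\to b$ weakly$^*$.

By propositions \ref{pro:weak} and \ref{pro:crit}, for large $n$ the column with area $B_n$ and stiffness $B_n^\gamma$ is stable at every load in $[0,\delta P_T]$. Its volume is eventually at most $2e^T$, and $\delta P_T=\frac14c_0e^{\gamma T}$. By \eqref{eq:unit}, its critical load at unit length and volume is at least $cT^{2+\gamma}$. This exceeds any given $P$ when $T$ is large.
\end{proof}

\end{document}
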